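\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lid}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fract}{Fract}
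\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sub}{Sub}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Quantum Homogeneous Spaces]{Quantum Homogeneous Spaces of Semisimple Groups: Dual Coalgebra and Highest Weight Classification of Covariant First Order Differential Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58B32, 17B37, 16T20}
\keywords{Quantum groups, quantum homogeneous spaces, dual coalgebra, differential calculus, Belavin--Drinfeld triples}

\begin{abstract}
The dual coalgebra is determined for every quantum homogeneous space $\B$ of $\cO_q(G)$, where $G$ is semisimple and $q$ is not a root of unity. A generalized Belavin--Drinfeld triple and an algebra $\bL$ with Chevalley--Serre relations are attached to $\B$. The finite dimensional covariant first order differential calculi over $\B$ are classified by submodules of one $\bL$-module. Outside at most $2\operatorname{rank}G+1$ types, an irreducible calculus is inner and is determined by its highest weight.
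\end{abstract}

\maketitle

\section{Introduction}

A quantum homogeneous space of $\cO_q(G)$ is a coideal subalgebra $\B$ over which $\cO_q(G)$ is faithfully flat. Differential geometry on $\B$ starts with the choice of a covariant first order differential calculus (FODC) in the sense of Woronowicz \cite{Wo}. By \cite{Her,HK2} the possible choices are encoded in the dual coalgebra $\B^\circ$. This has led to classification results only for particular families. Heckenberger and Kolb \cite{HK1} computed $\B^\circ$ for Podle\'s' spheres and found a $U_q(\mathfrak{sl}_2)$-action which produces an infinite series of irreducible calculi. For irreducible flag manifolds they obtained exactly two \cite{HK3}. Bicovariant calculi on $\cO_q(G)$ were classified in \cite{BS}. More recent work provides further constructions \cite{BO,Mat} and a dual formalism \cite{Be}. The difficulty of handling $\B^\circ$ in general is pointed out in \cite{Mat}.

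This paper treats \textit{all} quantum homogeneous spaces of \textit{all} semisimple groups by a single method. No $*$-structure, semisimplicity or classical limit is assumed. Theorem \ref{dual} shows that $\B^\circ$ is pointed and is a finite direct sum of quotients of $\cO_q(G)^\circ$. By Theorem \ref{block} only the summand containing the counit carries calculi. Consequently every finite dimensional covariant FODC over $\B$ is induced by one over $\cO_q(G)$.

The main result is Theorem \ref{main}. It attaches to $\B$ an isometry $\tau$ between two subdiagrams of the Dynkin diagram, an algebra $\bL$ defined in terms of $\tau$ by generators and relations, and an $\bL$-module $\cM$. The calculi correspond to the finite dimensional submodules of $\cM$ which contain a distinguished vector. Thus the $U_q(\mathfrak{sl}_2)$-action of \cite{HK1} has a counterpart for every $\B$. It follows that irreducible calculi have highest weights and that their dimensions are given by Weyl's formula for a fixed Levi subalgebra. Outside at most $2\operatorname{rank}G+1$ types they are inner and determined by the highest weight (Theorem \ref{class}). Which weights occur depends on the parameters of $\B$, as it does for Podle\'s' spheres. No closed list is given here; the question is reduced to nilpotency conditions in $\cM$.

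Several known ideas are adapted. Lemma \ref{rankone} is a variant of arguments of Goodearl--Letzter \cite{GL} and Cauchon \cite{Ca} on skew polynomial rings. Lemma \ref{reflect} carries the reflections of Nichols algebras \cite{He,HS} over to module algebras. The relations of $\bL$ are linking relations in the sense of \cite{AS}, and Lemma \ref{hw} parallels results of \cite{ARS}. The guiding analogy is the description of Poisson homogeneous spaces by Lagrangian subalgebras of $\fg\oplus\fg$, due to Drinfeld \cite{Dr} and Karolinsky \cite{Kar}.

Section \ref{qhs} fixes the setting and states the quoted results. The dual coalgebra is computed in Section \ref{dualsec} and its locally finite part is located in Section \ref{locfin}. Section \ref{action} constructs $\bL$ and $\cM$. The application to differential calculi occupies the last section.

The ground field is $\C$, and $q\in\C\setminus\{0\}$ is not a root of unity. Sweedler's notation is used, and a superscript $+$ on a coideal subalgebra denotes the kernel of the counit $\vep$.

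\section{Quantum Homogeneous Spaces}\label{qhs}

Let $G$ be a simply connected semisimple group of rank $r$ with Lie algebra $\fg$, maximal torus $H$, weight lattice $P$, root system $\Phi$ and simple roots $\alpha_i$, $i\in I$. Short roots satisfy $(\alpha,\alpha)=2$. For $\beta\in\Z\Phi$ define $q^\beta\in H$ by $\mu(q^\beta)=q^{(\mu,\beta)}$, $\mu\in P$. The algebra $\A=\cO_q(G)$ is a noetherian domain of finite Gelfand--Kirillov dimension. For this and other standard facts on $\A$ and $U_q(\fg)$ see \cite{BG,Ja,Jo}.

Let $\cU$ be the pointed Hopf algebra obtained from $U_q(\fg)$ by enlarging the Cartan part to $\cU^0=\cO(H)^\circ=\C H\ot U(\operatorname{Lie}H)$, with $K_i=q^{\alpha_i}$. Let $I'$ be a second copy of $I$. Put $J=I\sqcup I'$, $\alpha_{i'}=\alpha_i$, $X_i=E_iK_i^{-1}$ and $X_{i'}=F_i$. Then
\[
\Delta X_j=X_j\ot1+q^{-\alpha_j}\ot X_j\qquad(j\in J),
\]
and $\cU=U^-\ot\cU^0\ot U^+$, where $U^+$ and $U^-$ are generated by the $X_j$ with $j\in I$ and $j\in I'$, respectively. Setting $\deg X_j=1$ makes $\cU$ a graded coalgebra and a filtered algebra. It is a left $\A$-module by $a\cdot u=u_{(1)}u_{(2)}(a)$. The next lemma is essentially known, see \cite[9.4]{Jo} and \cite{CM}. A proof valid for all $q$ under consideration is included.

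\begin{lemma}\label{inj}
The map $\cU\to\A^\circ$ is injective, and $\cU$ is an injective $\A$-module.
\end{lemma}

\begin{proof}
Let $Z=\bigoplus_nZ_n\subset\cU^*$ be the graded algebra spanned by the functionals $\varphi\ot\mu\ot\psi$, where $\mu\in P$ and $\varphi,\psi$ lie in the graded duals of $U^-,U^+$. Then $Z_0=\cO(H)$ and $\A\subset Z$. For sufficiently dominant $\lambda$ the functionals $\varphi\ot\lambda\ot\vep$ and $\vep\ot\lambda\ot\psi$ are matrix coefficients of the simple module of highest weight $\lambda$. Hence any element of $Z$ is moved into $\A$ by multiplication, on either side, with a sufficiently dominant weight. So $Z$ is the Ore localization of $\A$ at the dominant weights, and it is noetherian. For $u\in\cU$ the space $Z\cdot u$ is finite dimensional and therefore equals $\A\cdot u$. As $Z$ separates $\cU$, so does $\A$.

By flatness of the localization it remains to prove injectivity over $Z$. If $M$ is a finitely generated $Z$-module, $\Hom_Z(M,\cU)$ consists of the functionals vanishing on $\fa M+Z_{\ge n}M$ for some $n$ and some cofinite ideal $\fa\subset\cO(H)$. The Rees ring of the filtration $(Z_{\ge n})_{n\in\Z}$ is a polynomial ring over $Z$, hence noetherian. So for a submodule $M'$ and given $n$ one has $M'\cap Z_{\ge n'}M\subset Z_{\ge n}M'$ for large $n'$. The Artin--Rees lemma for the finitely generated $\cO(H)$-module $M/Z_{\ge n'}M$ now shows that such functionals extend from $M'$ to $M$.
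\end{proof}

From now on $\B\subset\A$ is a \textit{quantum homogeneous space}, that is, a subalgebra with $\Delta\B\subset\B\ot\A$ over which $\A$ is left and right faithfully flat. In particular $\B$ is noetherian. Examples are the spaces of \cite{MS} used in \cite{HK1,HK2}, and for $0<q<1$ all coideal $*$-subalgebras \cite{Ch}. Put $C=\A/\A\B^+$. Three results will be quoted.

\begin{itemize}
\item[(T)] \cite{Ta} The functor $N\mapsto N/N\B^+$ is an equivalence from right $\A$-covariant right $\B$-modules to right $C$-comodules. The map $n\ot a\mapsto\overline{n_{(0)}}\ot n_{(1)}a$ is an isomorphism $N\ot_\B\A\cong(N/N\B^+)\ot\A$. In particular no nonzero proper ideal of $\B$ is a subcomodule.
\item[(S)] \cite[Thm.~4.5]{Sk} A residually finite dimensional noetherian Hopf algebra, such as $\A$ or $\A^{\mathrm{op}}$, is left flat over each noetherian right coideal subalgebra.
\item[(M)] \cite{Ma} Let $U$ be a pointed Hopf algebra. Relative Hopf modules over a left coideal subalgebra whose grouplikes form a group are free. If $\pi:U\to\bar U$ is a quotient right module coalgebra and $L=\{u\mid u_{(1)}\ot\pi(u_{(2)})=u\ot\pi(1)\}$, then $\ker\pi=L^+U$. Moreover $N\mapsto N/L^+N$ is an equivalence from left $(U,L)$-Hopf modules to left $\bar U$-comodules, with the cotensor product as inverse.
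\end{itemize}

The algebra $\cU$ acts on $\B$ by $u\triangleright b=b_{(1)}u(b_{(2)})$, and dually on $\B^\circ$ from the right. For a character $\chi$ of $\B$ statement (M) gives a left coideal subalgebra $\cK_\chi\subset\cU$ with $\chi\cU\cong\cU/\cK_\chi^+\cU$. Let $\pi:\cU\to\B^\circ$ be the restriction map and put
\[
\cK=\cK_\vep=\{u\in\cU\mid u(\A\B^+)=0\}.
\]
The image of $\B^+$ in $\cO(H)$ defines a closed subgroup $H'\subset H$, and $\cK^0:=\cK\cap\cU^0=\cO(H')^\circ$. Let $P'\subset P$ be the group of weights trivial on $H'$.

\section{The Dual Coalgebra $\B^\circ$}\label{dualsec}

Let $R$ be an algebra graded by a rational action of $H$, and let $\kappa\in H$. Let $X$ be a homogeneous locally nilpotent operator on $R$ with
\[
X(ab)=X(a)b+\kappa(a)X(b),\qquad\kappa X=pX\kappa,
\]
where $p$ is not a root of unity. For a graded ideal $\fp$ let $(R/\fp)[z]$ be the skew polynomial ring with $az=z\kappa(a)$. By the $q$-binomial formula
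\begin{equation}\label{taylor}
\Theta:R\to(R/\fp)[z],\qquad a\mapsto\sum_nz^n\frac{X^n(a)+\fp}{(n)_{p^{-1}}!},
\end{equation}
is an algebra map, where $(n)_x=1+x+\dots+x^{n-1}$. Its kernel $\fp^X$ is the largest $X$-stable ideal in $\fp$. Comparing lowest terms in $z$ shows that $\fp^X$ is prime if $\fp$ is.

\begin{lemma}\label{rankone}
Let $R$ be a noetherian domain. There is at most one graded prime ideal $\fp\ne0$ with $\fp^X=0$. If it exists, $R/\fp$ is a domain and $\Theta$ induces an isomorphism of quotient division rings.
\end{lemma}

\begin{proof}
Suppose that $\fp$ exists, so $X\neq0$. Extend $X$ to the graded quotient ring of $R$. Its kernel $D$ is a graded division ring. Let $\tilde R\supset R$ be the subring on which $X$ is locally nilpotent. Choose a homogeneous $a\in R$ with $Xa\ne0=X^2a$. Then $w=a(Xa)^{-1}$ satisfies $Xw=1$. It follows that $\tilde R=\bigoplus_nw^nD$ and that $dw-w\kappa(d)\in D$ for $d\in D$.

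For homogeneous $f\in\tilde R$ the right ideal $\{b\in R\mid X^k(f)b\in R\text{ for all }k\}$ is nonzero, graded and $X$-stable. So it contains a nonzero homogeneous element of $R\cap D$. The same holds on the left. Thus $\tilde R$ is the Ore localization of $R$ at these elements. None of them lies in $\fp$. Therefore $\fp=R\cap\tilde\fp$ for a nonzero graded prime ideal $\tilde\fp$ of $\tilde R$.

Let $f\in\tilde\fp$ be homogeneous and monic of minimal degree $n\ge1$ in $w$. Minimality gives $df=f\kappa^n(d)$ for $d\in D$. Applying $X^{n-1}$ shows that a scalar multiple $z$ of $X^{n-1}f$ satisfies
\begin{equation}\label{zed}
Xz=1,\qquad dz=z\kappa(d)\quad(d\in D).
\end{equation}
Write $f=\sum_kz^kd_k$ with $d_k\in D$. Then $\kappa(d_k)=p^{k-n}d_k$, and the choice $d=d_k$ gives $\kappa^k(d_k)d_k=d_k\kappa^n(d_k)$. Hence $d_k=0$ for $k<n$. As $z$ is normal, $\tilde\fp=z\tilde R$. The difference $d\in D$ of two homogeneous solutions of \eqref{zed} satisfies $d^2=p^{-1}d^2$, so $z$ and $\fp$ are unique. Finally $D=\tilde R/\tilde\fp$ is a localization of $R/\fp$, and $\Theta$ extends to the identity map of $D[z]$.
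\end{proof}

Let $m=|\Phi|$, and let $j_1,\dots,j_m$ be a reduced word for the longest Weyl group element in the letters $I'$, followed by one in the letters $I$. The Demazure spanning property of highest weight modules gives $\cU=\cU^0\,\C[X_{j_1}]\cdots\C[X_{j_m}]$. For a proper ideal $\fa$ of $\B$ or $\A$ let $\fa_0$ be the largest graded ideal in $\fa$, and put $\fa_k=(\fa_{k-1})^{X_{j_k}}$. Then $\fa_m$ is $\cU$-stable, so $\fa_m=0$ by (T).

Put $\fI_k=(\A^+)_k$. Then $\A/\fI_0=\cO(H)$, and \eqref{taylor} yields embeddings
\[
\A/\fI_k\subset\Omega_k:=\cO(H)[z_1]\cdots[z_k]\subset Q_k:=\Fract\Omega_k .
\]
The monomials of $\Omega_k$ commute up to powers of $q$. A character $\chi$ of $\B$ defines a comodule algebra map $\iota_\chi=(\chi\ot\mathrm{id})\Delta:\B\to\A$, which is injective by (T). One has
\[
\fp_k(\chi):=(\ker\chi)_k=\iota_\chi^{-1}(\fI_k).
\]

\begin{theorem}\label{dual}
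Every finite dimensional simple $\B$-module is one-dimensional. Two characters $\chi,\chi'$ lie in the same $H$-orbit if and only if $\fp_0(\chi)=\fp_0(\chi')$. There are at most $2^{|\Phi|}$ orbits, and
\[
\B^\circ=\bigoplus_\chi\chi\cU\cong\bigoplus_\chi\cU/\cK_\chi^+\cU
\]
as right $\cU$-module coalgebras, where $\chi$ runs through representatives of the orbits.
\end{theorem}

\begin{proof}
Let $\fa$ be the annihilator of a finite dimensional simple module $M$. All $\fa_k$ are prime. Descend from $\fa_m=0$ using Lemma \ref{rankone}. Each $\B/\fa_k$ is a domain which embeds into $\Fract\B\subset Q_m$, and for given $\fa_k$ there are at most two possibilities for $\fa_{k-1}$.

The homogeneous components of $\B/\fa_0$ embed into $\operatorname{End}M$. So the degree zero part of its graded quotient ring is a finite dimensional division algebra, and equals $\C$. Hence the components have dimension at most one, and nonzero homogeneous elements satisfy $ab=cba$ with $c\in\C^\times$. Being normal, they act invertibly on $M$. Taking determinants shows that $c$ is a root of unity. Taking leading monomials in $Q_m$ shows that $c\in q^\Z$. Thus $c=1$ and $\dim M=1$.

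If $\fp_0(\chi)=\fp_0(\chi')$, then $\chi'/\chi$ defines a homomorphism from the monoid of weights of $\B/\fp_0(\chi)$ to $\C^\times$. It extends to an element $t\in H$, and $\chi'=\chi t$. The converse is clear. This also gives the bound on the number of orbits.

By (S) the algebra $\A$ is flat over $\iota_\chi(\B)$. By Lemma \ref{inj} the map $\iota_\chi$ therefore makes $\cU$ an injective $\B$-module. This module contains $\chi$, and its matrix coefficients lie in $\chi\cU$. Every finite dimensional module embeds into a direct sum of such modules, so $\B^\circ=\sum_\chi\chi\cU$. The coradical of $\chi\cU$ is spanned by $\chi H$. Hence the sum over distinct orbits is direct.
\end{proof}

\section{Local Finiteness for the $\cK$-Action on $\B^\circ$}\label{locfin}

Put $\fp_k=\fp_k(\vep)$ and $Q_k'=\Fract(\B/\fp_k)\subset Q_k$. The first step is to show that $\cK$ is large enough to detect covariance.

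\begin{lemma}\label{sep}
The elements of $\cK$ separate $C$.
\end{lemma}

\begin{proof}
Put $Y_k=Q_k\ot_{Q_k'}Q_k$ and $\fm_k=(z_1,\dots,z_k)\subset\Omega_k$. The following claim is proved by induction on $k$: a finitely generated $\Omega_k$-subbimodule $W\subset Y_k$ with $W=\fm_kW+W\fm_k$ is zero. This is trivial for $k=0$. For $k>0$ write $z=z_k$ and regard $Q_k$ as a subring of $Q_{k-1}((z))$.

If $\fp_{k-1}\ne\fp_k$, then $Q_k'=Q_{k-1}'(z)$ by Lemma \ref{rankone}. So $Y_k$ is the two-sided localization of
\[
Q_{k-1}[z]\ot_{Q'_{k-1}[z]}Q_{k-1}[z]=\bigoplus_{n\ge0}z^nY_{k-1},
\]
and it embeds into the $Q_{k-1}((z))$-bimodule $Y_{k-1}((z))$. Filter it by the order in $z$.

If $\fp_{k-1}=\fp_k$, then $Q_k'$ lies in the valuation ring $O=Q_k\cap Q_{k-1}[[z]]$ and maps isomorphically onto $Q'_{k-1}$. Filter the first tensor factor by the $z^aO$, and then the second by the $Oz^b$. These filtrations are separated because $Q'_k$ is a division ring. The resulting layers are $z^aY_{k-1}z^b$.

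In both cases a nonzero $W$ has a nonzero image in a lowest layer. This image is a finitely generated $\Omega_{k-1}$-subbimodule $W_0\subset Y_{k-1}$ with $W_0=\fm_{k-1}W_0+W_0\fm_{k-1}$. The claim follows.

Let $C_0\subset C$ be the $\A$-submodule annihilated by $\cK=\Hom_\A(C,\cU)$. Lemma \ref{inj} gives $\Hom_\A(C_0,\cU)=0$. So the finitely generated $\cO(H)$-module $C_0/\fI_0C_0$ has no simple quotient, and $C_0=\fI_0C_0$. The bimodule $\A\ot_\B\A\cong C\ot\A$ is free over $\A$ on either side, so it embeds into $Y_m$. Its subbimodule $W=C_0\ot\A$ is finitely generated. Since $\fI_0$ is a Hopf ideal and $ac\ot1=a_{(1)}\cdot(c\ot S(a_{(2)}))$, one has $W=\fI_0W+W\fI_0$. As $\fI_0\subset\fm_m$, the claim applies to $\Omega_mW\Omega_m$ and gives $C_0=0$.
\end{proof}

Call a subspace $T\subset\B^\circ$ \textit{admissible} if $\Delta T\subset\B^\circ\ot T$ and $T\cK\subset T$. By Lemma \ref{sep} the map $T\mapsto\lid=T^\perp$ is a bijection from finite dimensional admissible subspaces to cofinite left ideals of $\B$ which are $C$-subcomodules. By (T) these correspond to the covariant quotient bimodules $\cN$ of $\B\ot\B$ which are finitely generated as right modules. Explicitly, $\cN$ is the image of
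\begin{equation}\label{bimod}
\B\ot\B\to(\B/\lid)\ot\A,\qquad a\ot b\mapsto(a_{(1)}+\lid)\ot a_{(2)}b .
\end{equation}
Moreover $\cN\ot_\B\A\cong(\B/\lid)\ot\A$, with the diagonal left action of $\B$.

\begin{theorem}\label{block}
Every finite dimensional admissible subspace $T$ lies in $\pi(\cU)$.
\end{theorem}

\begin{proof}
Let $\Xi$ be the set of composition factors of $\B/\lid$. They are characters, and they include the grouplikes in $T$. By Theorem \ref{dual} it suffices to show that $\fp_k(\chi)=\fp_k$ for all $\chi\in\Xi$ and all $k$. This holds for $k=m$. Assume it for some $k\ge1$.

For any $l$ an element $b\in\B$ acts on $\cN\ot_\B Q_l\cong(\B/\lid)\ot Q_l$ by a triangular matrix with diagonal entries $\iota_\chi(b)+\fI_l$, $\chi\in\Xi$. Hence $\bigcup_{\chi\in\Xi}\fp_l(\chi)$ is the set of elements which do not act bijectively on $\cN\ot_\B Q_l'$. This set depends only on $\fp_l$. So if $\fp_{k-1}=\fp_k$, then $\fp_{k-1}(\chi)=\fp_k$ for all $\chi\in\Xi$.

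Suppose that $\fp_{k-1}\ne\fp_k$. The left annihilator $\fa$ of $\cN/\cN\fp_{k-1}$ lies in each $\fp_{k-1}(\chi)$, again by triangularity. The algebra $\B/\fa$ acts faithfully by endomorphisms of a finitely generated right $\B/\fp_{k-1}$-module. So it is a subquotient of a matrix ring over $\B/\fp_{k-1}$, and
\[
\GK\B/\fp_{k-1}(\chi)\le\GK\B/\fp_{k-1}<\GK\B/\fp_k .
\]
Thus $\fp_{k-1}(\chi)\ne\fp_k$. Uniqueness in Lemma \ref{rankone} gives $\fp_{k-1}(\chi)=\fp_{k-1}$.
\end{proof}

\section{Reflections and the Algebra $\bL$}\label{action}

Admissible subspaces will be rewritten as bimodules in an algebra with skew derivations. The algebra is then enlarged until each derivation has a conjugate variable.

Let $(a_{jk})_{j,k\in J}$ be the Cartan matrix of $\fg\oplus\fg$. A \textit{datum} is a family $\beta=(\beta_j)_{j\in J}$ with $\beta_i=w\alpha_i$ and $\beta_{i'}=w'\alpha_i$ for two Weyl group elements $w,w'$. Put $\nu_j=\beta_j$ for $j\in I$ and $\nu_j=-\beta_j$ for $j\in I'$. The numbers $q_{jk}=q^{(\nu_j,\beta_k)}$ satisfy $q_{jk}q_{kj}=q_{jj}^{a_{jk}}$.

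A \textit{$\beta$-algebra} is an algebra $\cS$ with a locally finite action $\sigma$ of $P$ by automorphisms and with operators $\partial_j$, $j\in J$, such that
\begin{gather}
\partial_j(st)=\partial_j(s)t+g_j(s)\partial_j(t),\qquad\sigma_\mu\partial_j=q^{(\mu,\beta_j)}\partial_j\sigma_\mu,\label{leib}\\
(\ad\partial_j)^{1-a_{jk}}\partial_k=0\qquad(j\ne k),\label{serre}
\end{gather}
and such that each element is killed by all sufficiently long words in the $\partial_j$. Here $g_j=\sigma_{\nu_j}$ and $(\ad\partial_j)u=\partial_ju-g_jug_j^{-1}\partial_j$. A map obeying the first rule in \eqref{leib} is called a $g_j$-derivation. A subspace $N$ is \textit{stable} if all $\sigma_\mu$ and $\partial_j$ preserve it. Put $N^\partial=N\cap\bigcap_j\ker\partial_j$. For a stable subalgebra $\cR$ let $\Sub(\cR,\cS)$ be the lattice of stable $\cR$-subbimodules of $\cS$.

Let $\fN$ be the algebra with generators $\partial_j$ and relations \eqref{serre}, graded by $\deg\partial_j=e_j\in\Z^J$. It is a twisted tensor product of $U^+$ and $U^-$. The Serre elements are skew primitive, so \eqref{leib} alone implies that they act as skew derivations. In particular the free algebra on generators $x_j$ with
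\begin{equation}\label{xj}
\partial_kx_j=\delta_{jk},\qquad\sigma_\mu(x_j)=q^{-(\mu,\beta_j)}x_j
\end{equation}
is a $\beta$-algebra. By nondegeneracy of the Drinfeld pairing, words of length $n$ in the $x_j$ separate the part of $\fN$ of total degree $n$.

\begin{lemma}\label{twist}
For $\beta_j=\alpha_j$ there is a $\beta$-algebra $\cS$ with underlying space $\cU$ in which $\cK$ is a stable subalgebra $\cR$ with $\cR^\partial=\cK^0$. The map $N\mapsto\pi(N)$ is an isomorphism from $\Sub(\cR,\cS)$ onto the lattice of admissible subspaces of $\pi(\cU)$. Each $N$ is a free left $\cR$-module of rank $\dim\pi(N)$. For $t\in H$ one has $t\in N$ if and only if $\pi(t)\in\pi(N)$.
\end{lemma}

\begin{proof}
Let $\cS$ be the $q$-boson algebra \cite{Kas} obtained from the presentation of $\cU$ by deleting the term $K_i$ from the relation for $[E_i,F_i]$. Identify it with $\cU$ by the triangular decomposition and denote its product by $*$. A check on the relations shows that $\Delta$ is an algebra map both from $\cS$ to $\cS\ot\cU$ and from $\cS$ to $\gr\cU\ot\cS$, cf.~\cite{KS}.

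The first fact gives $u*v=\vep(u_{(1)}*v_{(1)})u_{(2)}v_{(2)}$. The form $\vep(u*v)$ is convolution invertible because it equals $1$ on grouplikes. Hence $V*W=VW$ for left coideals $V,W$.

Let the algebra $Z$ from the proof of Lemma \ref{inj} act by $u\mapsto\varphi(u_{(1)})u_{(2)}$. Let $\sigma_\mu$ be the action of $\mu\in Z_0$. Let $\partial_j$ be the action of the element $\varphi_j\in Z_1$ with $\varphi_j(X_kt)=\delta_{jk}$ for $t\in H$. The second fact gives \eqref{leib}, and \eqref{serre} holds since it holds on generators. Nondegeneracy of the Drinfeld pairing implies that $Z_0$ and $Z_1$ generate $Z$. So $\cS^\partial=\cU^0$, and the stable subspaces are the left coideals.

By (M) the left coideals $N$ with $\cK N\subset N$ correspond to the left coideals $T=\pi(N)\cong N/\cK^+N$ of $\pi(\cU)$. The inverse is $N=\{u\mid u_{(1)}\ot\pi(u_{(2)})\in\cU\ot T\}$. This formula proves the last assertion, and it shows that $N\cK\subset N$ is equivalent to $T\cK\subset T$.

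Again by (M), $\gr N$ is free over $\gr\cK$, and each component of $\gr N/(\gr\cK)_{>0}\gr N$ is free over $\cK^0$. So $\gr N$ has a homogeneous basis. The two products have the same associated graded product, so a lift of this basis is a basis of $N$ for both.
\end{proof}

\begin{lemma}\label{reflect}
Let $\cS$ be a $\beta$-algebra, $i\in J$, and $\beta_j'=\beta_j-a_{ij}\beta_i$. The Ore extension $\cS'=\cS[y]$ with $ys=g_i(s)y+\partial_i(s)$ is a $\beta'$-algebra such that $\sigma_\mu(y)=q^{(\mu,\beta_i)}y$, $\partial'_jy=\delta_{ij}$, $\partial_i'\cS=0$, and
\begin{equation}\label{newder}
\partial_j'(s)=\sum_{n=0}^{-a_{ij}}g_i^n(u_ns)\,y^n\qquad(s\in\cS,\ j\ne i).
\end{equation}
Here the $u_n\in\fN$ have positive degree, and $u_{-a_{ij}}$ is a nonzero multiple of $\partial_j$. For a stable subalgebra $\cR$ the map $N\mapsto N[y]$ is an isomorphism $\Sub(\cR,\cS)\to\Sub(\cR[y],\cS')$.
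\end{lemma}

\begin{proof}
The automorphisms $\sigma_\mu$ and the $g_i^{-1}$-derivation $\partial_i'$ respect the defining relation of $\cS'$.

A \textit{universal operator} of degree $\gamma\in\Z^J$ is a finite family $(u_n)_{n\ge0}$ in $\fN$ with $\deg u_n=\gamma-ne_i$. For every $\beta$-algebra it defines a map $\cS\to\cS'$, $s\mapsto\sum_ng_i^n(u_ns)y^n$. Put $g_\gamma=\prod_jg_j^{\gamma_j}$. The following principle replaces all computations with Serre relations.
\begin{itemize}
\item[$(*)$] If a nonzero universal operator is a $g_\gamma$-derivation for every $\cS$, then its last nonzero coefficient $u_n$ has total degree one.
\end{itemize}
Indeed, comparing coefficients of $y^n$ shows that $u_n$ is a skew derivation of the free algebra \eqref{xj}. So it is not a scalar. If its degree were at least two it would kill the generators, hence the whole algebra, and would be zero.

For a $g$-derivation $d:\cS\to\cS'$ with $g\in\sigma(P)$ put
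\[
d^+(s)=d(g_is)y+d(\partial_is)-g(y)d(s).
\]
Expanding $d^+(st)$ shows that $d^+$ is a $gg_i$-derivation. It vanishes exactly when $d$ extends to a $g$-derivation of $\cS'$ with $d(y)=0$. For $j\ne i$ put $d_0=\partial_j$ and $d_{n+1}=d_n^+$. Then $d_n$ is universal of degree $e_j+ne_i$. Its $n$-th coefficient is $c_n\partial_j$, where
\[
c_0=1,\qquad c_{n+1}=c_n(q_{ij}^{-1}-q_{ji}q_{ii}^n)=c_nq_{ij}^{-1}(1-q_{ii}^{\,n+a_{ij}}).
\]
Hence $c_{-a_{ij}}\ne0=c_{1-a_{ij}}$, and $d_{1-a_{ij}}=0$ by $(*)$. Let $\partial_j'$ be the extension of $d_{-a_{ij}}$. Then \eqref{leib} holds for $\beta'$.

A word in the $\partial'_j$ restricts to a universal operator on $\cS$. Here $\partial_i'$ contributes the degree $-e_i$, and $\partial_j'$ contributes $e_j-a_{ij}e_i$. The Serre elements in the $\partial_j'$ are skew derivations which kill $y$. The degree $\gamma$ of such an element either has $\sum_{j\ne i}\gamma_j\ge2$ or is of the form $e_j-e_i$. In neither case is $\gamma-ne_i$, $n\geq0$, a unit vector. So the Serre elements vanish by $(*)$. A word which does not kill a given $sy^n$ has boundedly many letters different from $i$. Since $\partial_i'$ lowers the degree in $y$, its length is bounded. Thus $\cS'$ is a $\beta'$-algebra.

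If $N\in\Sub(\cR,\cS)$, then $N[y]=\bigoplus_nNy^n=\bigoplus_ny^nN$ is a stable $\cR[y]$-bimodule. Conversely let $N'\in\Sub(\cR[y],\cS')$ and $N=N'\cap\cS$. Applying powers of $\partial'_i$ shows that $N'=N[y]$. The space $N$ is preserved by $\partial_i$ because $\partial_is=ys-g_i(s)y$, and by the other $\partial_j$ because of \eqref{newder}.
\end{proof}

The passage from $(\cR,\cS)$ to $(\cR[y],\cS')$ is called the \textit{reflection} at $i$. A basis of $N$ over $\cR$ is a basis of $N[y]$ over $\cR[y]$.

\begin{lemma}\label{stop}
Finitely many reflections transform the pair of Lemma \ref{twist} into a pair $(\cR,\cS)$ with the following properties. One has $\cR^\partial=\cK^0$, and $\cR$ contains elements $x_j$, $j\in J$, which satisfy \eqref{xj} and $kx_j=x_jg_j(k)$ for all $k\in\cK^0$.
\end{lemma}

\begin{proof}
Suppose that $\cR^\partial=\cK^0$ and that, for some $i$, no $x\in\cR$ satisfies $\partial_jx=\delta_{ij}$ for all $j$. Reflect at $i$ and put $Y=\cR[y]^{\partial'}$. Then $\cK^0\subset Y\subset\cR$, and $\partial_jY=0$ for $j\ne i$ by \eqref{newder}. The formula $\partial_is=ys-g_i(s)y$ gives $\partial_iY\subset Y$. If $Y\ne\cK^0$, then $\partial_iY\cap\cK^0$ is a nonzero $P$-stable right ideal of $\cK^0$. It contains a $P$-eigenvector, hence an element of $H'$, hence $1$. This contradicts the choice of $i$. So $Y=\cK^0$ and the procedure can be repeated.

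To see that it stops, let $\cR_n\subset\cR$ be the subspace killed by all words of length $n+1$. This is an algebra filtration, and $\cR_n/\cR_{n-1}$ embeds into $\Hom(\fN_n,\cK^0)$. The $P$-eigenspaces of $\cK^0$ are one-dimensional. So those of $\cR_n$ have dimension $O(n^{|\Phi|})$, uniformly in the eigenvalue. After $l$ reflections the ordered monomials of degree at most $n$ in the adjoined variables are linearly independent $P$-eigenvectors in $\cR_{cn}$, for a constant $c$. They have $O(n^r)$ different eigenvalues. Hence $l\le|\Phi|+r$.

When the procedure stops, for each $j$ there is $x\in\cR$ with $\partial_kx=\delta_{jk}$. The elements
\begin{equation}\label{defect}
\sigma_\mu(x)-q^{-(\mu,\beta_j)}x,\qquad kx-xg_j(k)\quad(k\in\cK^0)
\end{equation}
lie in $\cR^\partial=\cK^0$. Put $t=q^{\beta_j}$. If $t\notin H'$, replace $x$ by its component of generalized $P$-eigenvalue $t^{-1}$. Then the elements \eqref{defect} vanish, because all generalized eigenvalues in $\cK^0$ lie in $H'$. If $t\in H'$, then $txt^{-1}-q_{jj}x\in\cK^0$. As $q_{jj}\ne1$, one can add an element of $\cK^0$ to $x$ so that $txt^{-1}=q_{jj}x$. Conjugation by $t$ then multiplies the elements \eqref{defect} by $q_{jj}$. They vanish because $\cK^0$ is commutative.
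\end{proof}

A \textit{linking} for a datum $\beta$ is an injective map $\tau$ from a subset $I_\tau\subset I$ to $I'$ such that
\begin{equation}\label{link}
a_i:=q^{-\beta_i-\beta_{\tau(i)}}\in H',\qquad b_i:=\beta_i-\beta_{\tau(i)}\in P'\qquad(i\in I_\tau).
\end{equation}
Let $\theta$ be the orthogonal involution of $\mathbb{Q}P$ with $(-1)$-eigenspace $\mathbb{Q}P'$. Condition \eqref{link} implies $\beta_{\tau(i)}=\theta\beta_i$. So $\tau$ is an isometry between two subdiagrams of the Dynkin diagram, that is, a generalized Belavin--Drinfeld triple.

Write the group $\Lambda=P'\times H'$ multiplicatively and define characters $\eta_j$ of $\Lambda$ by $\eta_j(\mu,t)=q^{-(\mu,\beta_j)}\nu_j(t)^{-1}$. Let $\bL$ be the algebra generated by $\C\Lambda$ and elements $\xi_j$, $j\in J$. The relations are the usual quantum Serre relations among $(\xi_j)_{j\in I}$ and among $(\xi_j)_{j\in I'}$, together with
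\begin{align}
\lambda\xi_j\lambda^{-1}&=\eta_j(\lambda)\xi_j&&(\lambda\in\Lambda,\ j\in J),\label{L1}\\
\xi_j\xi_i-q^{(\beta_i,\beta_j)}\xi_i\xi_j&=\delta_{j,\tau(i)}(a_i-b_i)&&(i\in I,\ j\in I').\label{L2}
\end{align}
The right side of \eqref{L2} is zero for $i\notin I_\tau$. In the trivial module $\C$ all $\xi_j$ act by $0$ and $\Lambda$ acts by $1$.

\begin{theorem}\label{main}
For every quantum homogeneous space $\B$ there exist a datum $\beta$, a linking $\tau$, and an $\bL$-module $\cM$ with rational $H'$-action, such that the following holds.
\begin{enumerate}
\item There is a dimension preserving isomorphism $T\mapsto M_T$ from the lattice of admissible subspaces of $\pi(\cU)$ to the lattice of submodules of $\cM$.
\item There are nonzero vectors $v_t\in\cM$, $t\in H/H'$, on which $(\mu,h)\in\Lambda$ acts by $\mu(t)$, such that $v_t\in M_T$ if and only if $\pi(t)\in T$. The module $M_{\C\vep}=\C v_1$ is trivial.
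\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\cR,\cS)$ and $x_j$ be as in Lemma \ref{stop}, with datum $\beta$. Put
\begin{equation}\label{xi}
\cM=\cS^\partial/(\cK^0)^+\cS^\partial,\qquad\xi_j(s)=sx_j-x_jg_j(s).
\end{equation}
The operators $\xi_j$ preserve $\cS^\partial$ by \eqref{leib}, and they are left $\cK^0$-linear by Lemma \ref{stop}. So they act on $\cM$. Let $P'$ act by $\sigma$ and $H'$ by right multiplication. Then \eqref{L1} holds. The algebra $\cS$ is generated by weight vectors for the adjoint action of $\cU^0$, and on $\cM$ right multiplication by $\cK^0$ agrees with the right adjoint action. Hence $H'$ acts rationally, and $H'$-stable subspaces are right $\cK^0$-stable. Let $v_t$ be the class of $t$.

\textit{Relations.} Let $f$ be a quantum Serre element in the $x_j$ with indices in $I$ or in $I'$, or let $f=x_ix_j-q_{ij}x_jx_i$ with $i\in I$, $j\in I'$. All $\partial_k$ kill $f$. So $f$ is a $P$-eigenvector in $\cK^0$. Let $\gamma$ and $\nu$ be the sums of the $\beta_k$ and of the $\nu_k$ over the letters of a monomial of $f$. If $f\ne0$, then $q^{-\gamma}\in H'$ and $f\in\C q^{-\gamma}$. Moreover $\nu\in P'$, because $tft^{-1}=\nu(t)f$ for $t\in H'$. Hence $(\nu,\gamma)=0$.

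For a Serre element $\nu=\pm\gamma\ne0$, so $f=0$. In the other case $f\ne0$ implies \eqref{link} for the pair $(i,j)$, and so $\beta_j=\theta\beta_i$. The pairs with $f\ne0$ therefore form the graph of a linking $\tau$.

The $\xi_j$ are the operators of the right adjoint action for the coproduct $x_j\mapsto1\ot x_j+x_j\ot g_j^{-1}$ of the free algebra extended by $P$. Each $f$ is skew primitive for this coproduct, so it acts by $s\mapsto sf-f\sigma_\nu(s)$. This gives the Serre relations for the $\xi_j$. After rescaling $\xi_{\tau(i)}$ it also gives \eqref{L2} on $\cM$.

\textit{Submodules.} Choose words $w_a$ in the $x_j$ which represent a homogeneous basis of the graded dual of $\fN$. Let $s\in\cS^\partial$, and let $u\in\fN$ have the same total degree as a word $w$ of degree $\gamma\in\Z^J$. Then $u(ws)=u(w)s$ and $u(sw)=u(w)g_\gamma(s)$, where $u(w)\in\C$. Induction on the length of the words needed to kill an element gives
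\begin{equation}\label{free}
N=\bigoplus_aw_aN^\partial=\bigoplus_aN^\partial w_a\qquad(N\in\Sub(\cR,\cS)),
\end{equation}
with unique coefficients in $N^\partial$. In particular $\cK^0$ and the $x_j$ generate $\cR$, and $N\cong\cR\ot_{\cK^0}N^\partial$.

The space $Y=N^\partial$ is a $\cK^0$-subbimodule of $\cS^\partial$ preserved by $P$ and the $\xi_j$. Conversely, for any such $Y$ the space $Y\cR$ is stable and is a left $\cR$-module by \eqref{xi}. By \eqref{free} for $\cR$ and $\cS$ one has $(Y\cR)^\partial=Y$.

Locally finite $P$-modules are the same as $\cU^0$-comodules. Apply (M) to $\cK^0\subset\cU^0$. The $P$-stable left $\cK^0$-submodules $Y\subset\cS^\partial$ correspond to the $P'$-stable subspaces $\bar Y\subset\cM$. Here $Y$ is free of rank $\dim\bar Y$, and it is the largest $P$-stable subspace mapping into $\bar Y$. By the latter description, $Y$ is preserved by the $\xi_j$ and by right multiplication with $\cK^0$ if and only if $\bar Y$ is.

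Together with Lemmas \ref{twist} and \ref{reflect} this gives the lattice isomorphism and (2). The module $N$ attached to $T$ is free over $\cR$ both of rank $\dim T$ and of rank $\dim M_T$. Replacing $H$ by its finitely generated subgroups exhibits $\cS$ as a directed union of noetherian rings. So the rank is well defined, and $\dim T=\dim M_T$.
\end{proof}

\section{Differential Calculus over $\B$}

A FODC over $\B$ is a bimodule $\Gamma$ with a derivation $\dif:\B\to\Gamma$ whose image generates $\Gamma$. It is \textit{covariant} if $\Gamma$ is a covariant bimodule and $\dif$ is a comodule map. Its \textit{dimension} is $\dim\Gamma/\Gamma\B^+$. Below, a \textit{calculus} is a finite dimensional covariant FODC, taken up to isomorphism. A nonzero calculus is \textit{irreducible} if it has no nonzero proper covariant quotient. A calculus is \textit{inner} if $\dif b=\omega b-b\omega$ for some $\omega\in\Gamma$.

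Every FODC is a quotient of the kernel of the multiplication $\B\ot\B\to\B$. Hence the correspondence of Section \ref{locfin} identifies $n$-dimensional calculi with $(n+1)$-dimensional admissible subspaces $T^\vep\ni\vep$, as in \cite{Her,HK2}. The bimodule \eqref{bimod} is an extension $0\to\Gamma\to\cN\to\B\to0$, and $\dif b$ is the class of $b\ot1-1\ot b$.

Call $\Gamma$ \textit{split} if $\C\vep$ has an admissible complement in $T^\vep$. Then the extension splits, so $1\in\B$ lifts to a central element $e\in\cN$. Thus a split calculus is inner, with $\omega=e-\overline{1\ot1}$.

Let $\fl\subset\fg$ be the Levi subalgebra with simple roots $\beta_i$, $i\in I_\tau$, and put $J_0=J\setminus(I_\tau\cup\tau I_\tau)$.

\begin{lemma}\label{hw}
Let $V$ be a finite dimensional $\bL$-module.
\begin{enumerate}
\item Suppose that $\xi_kV=0$ for $k\in J_0$. Then there are invertible operators $c_i$, $i\in I_\tau$, commuting with $\Lambda$, such that $c_i^2=a_ib_i$ and $\xi_i$, $c_i^{-1}\xi_{\tau(i)}$, $a_ic_i^{-1}$ satisfy, up to scalars, the relations of $U_q([\fl,\fl])$.
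\item If $V$ is simple, then $\xi_kV=0$ for $k\in J_0$, and $V$ is simple over $U_q([\fl,\fl])$. It is determined by the character $\eta$ of $\Lambda$ on its highest weight line. One has $\eta(a_ib_i^{-1})=q^{(\beta_i,\beta_i)n_i}$ with $n_i\in\N_0$, and $V$ has the dimension of the simple $[\fl,\fl]$-module of highest weight $(n_i)$.
\item Let $V\ne\C$ be simple. Then $\dim\Ext^1_\bL(V,\C)\le2$. This space is zero unless $\eta_k^{-1}$ is the highest weight of $V$ for some $k\in J_0\cap I$, or the lowest weight of $V$ for some $k\in J_0\cap I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\eta_i$, $i\in I$, are multiplicatively independent. Indeed a relation yields $\gamma\in\Z\Phi$ with $\gamma\in P'$ and $q^\gamma\in H'$, whence $(\gamma,\gamma)=0$. The same holds for $I'$.

(1) The generalized $\Lambda$-weights therefore provide a grading of $V$ by the root lattice of $\fl$ in which $\xi_i$ and $\xi_{\tau(i)}$ have degrees $\beta_i$ and $-\beta_i$. Let $c_i^0$ act in degree $\gamma$ by $q^{(\gamma,\theta\beta_i)}$. By \eqref{L1} the operator $a_ib_i(c_i^0)^{-2}$ commutes with $\bL$. Choose a square root which is a polynomial in this operator, and multiply it by $c_i^0$ to obtain $c_i$. The relations follow from those of $\bL$ and the symmetry of $(\beta_k,\theta\beta_i)$ in $i$ and $k$.

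(2) By independence of the weights, long words in the $\xi_i$, $i\in I$, vanish on $V$. Consider the vectors killed by all such words which contain a letter from $J_0$. They form a nonzero subspace, which is a submodule by \eqref{L1} and \eqref{L2}. So it is $V$. The case of $I'$ is symmetric. A $\Lambda$-eigenvector in $\bigcap_{i\in I}\ker\xi_i$ generates a simple $U_q([\fl,\fl])$-module, and this module is $\bL$-stable. The remaining assertions are the usual highest weight theory.

(3) In an extension $0\to\C\to E\to V\to0$ each $\xi_k$, $k\in J_0$, induces a functional $\varphi_k$ on $V$. Suppose that all $\varphi_k$ vanish, so that (1) applies to $E$. If $\dim V>1$, the isotypic components for $U_q([\fl,\fl])$ split the extension. If $\dim V=1$, all $\xi_j$ vanish on $E$, and the $\Lambda$-weight spaces split it. So the class of $E$ is determined by the $\varphi_k$.

For $k\in I$ relation \eqref{L2} gives $\varphi_k\xi_j=0$ for all $j\in I'$. Hence $\varphi_k$ is supported on the highest weight line, and by \eqref{L1} it vanishes unless this line has weight $\eta_k^{-1}$. This happens for at most one $k\in I$. The case $k\in I'$ is symmetric.
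\end{proof}

Call a simple module \textit{exceptional} if it is trivial or satisfies one of the weight conditions in (3). There are at most $|J_0|+1\le2r+1$ exceptional modules.

\begin{theorem}\label{class}
Let $\B$ be a quantum homogeneous space of $\cO_q(G)$.
\begin{enumerate}
\item Every calculus over $\B$ is induced by a calculus over $\cO_q(G)$.
\item The $n$-dimensional calculi over $\B$ correspond bijectively to the $(n+1)$-dimensional $\bL$-submodules $M\subset\cM$ containing $v_1$. A calculus is irreducible if and only if its \emph{type} $V=M/\C v_1$ is simple. Its dimension is then given by Weyl's formula for $\fl$.
\item For a simple module $V$ which is not exceptional there is at most one calculus of type $V$. It is inner, and $T^\vep=\C\vep\oplus\pi(t)\cK$ for some $t\in H$.
\item The calculi of a given exceptional type $V$ form a possibly empty projective space. Its dimension is at most $2$ if $V\ne\C$, and less than $\dim H/H'$ if $V=\C$.
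\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{block} and Lemma \ref{twist} there is a finite dimensional left coideal $\tilde T\ni1$ of $\cU$ with $\pi(\tilde T)=T^\vep$. It defines a calculus $\tilde\Gamma$ over $\A$, and $\tilde T^\perp\cap\B=\lid$. By \eqref{bimod} the calculus $\Gamma$ is $\B\,\dif\B\subset\tilde\Gamma$.

(2) Combine Theorems \ref{block} and \ref{main} with Lemma \ref{hw}.

(3) A nonzero admissible subspace of $\pi(\cU)$ contains a grouplike $\pi(t)$, and a finite dimensional one contains only finitely many. So every simple submodule of $\cM$ has the form $\bL v_t$, and a finite dimensional submodule has only finitely many simple submodules. In particular $\cM$ does not contain $V\oplus V$. Thus
\begin{equation}\label{multone}
\dim\Hom_\bL(V,\cM)\le1
\end{equation}
for every finite dimensional simple $V$. The calculi of type $V$ correspond to the lines in the middle term of the exact sequence
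\[
\Hom_\bL(V,\cM)\to\Hom_\bL(V,\cM/\C v_1)\to\Ext^1_\bL(V,\C).
\]
If $V$ is not exceptional, the last term vanishes. Then there is at most one such calculus, and $M=\C v_1\oplus\bL v_t$ is split.

(4) For $V\ne\C$ use the same sequence and Lemma \ref{hw}(3). For $V=\C$ the first map is zero by \eqref{multone}. On $M$ the $\xi_j$ vanish for weight reasons, and $H'$ acts trivially by rationality. So the extension class is an element of $\Hom(P',\C)$.
\end{proof}

\begin{cor}\label{nilp}
The module $\bL v_t$ is finite dimensional if and only if each $\xi_j$, $j\in J$, acts nilpotently on $v_t$. The split irreducible calculi are given by the nontrivial simple modules among these $\bL v_t$.
\end{cor}

\begin{proof}
By the defining relations the vectors on which all $\xi_j$ act nilpotently form a submodule. The quotient of $U^\pm$ by a left ideal containing a power of each generator is finite dimensional. Moreover $\bL$ is the product of the subalgebras generated by $(\xi_j)_{j\in I}$, by $(\xi_j)_{j\in I'}$, and by $\Lambda$. This proves the first assertion. The second is contained in the preceding proof.
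\end{proof}

\begin{cor}
If $I_\tau=I$, then every calculus over $\B$ is inner and is in a unique way a direct sum of irreducible calculi. There are only finitely many calculi of each dimension.
\end{cor}

\begin{proof}
Here $J_0$ is empty. On a finite dimensional submodule $M\subset\cM$ the elements $a_i$ act semisimply by rationality, and the elements $a_ib_i^{-1}$ do so by Lemma \ref{hw}(1). The $b_i=\beta_i-\theta\beta_i$ generate a subgroup of finite index in $P'$. So $\Lambda$ acts semisimply. Complete reducibility for $U_q(\fg)$ shows that $M$ is semisimple, and it is multiplicity free by \eqref{multone}. If $\bL v_t$ has dimension $n$, then $b_i(t)=q^{(\beta_i,\beta_i)k_i}$ with integers $|k_i|<n$. This leaves finitely many $t\in H/H'$.
\end{proof}

\begin{remark}
Let $\B$ be a Podle\'s sphere with parameter $c\ne0$ as in \cite[Sect.~4]{HK1}. Then $H'=\{\pm1\}$, and $\cK$ contains an element $x=X_{1'}+q^{-1}X_1+bK_1^{-1}$ with $b\in\C$. One reflection, at $1$, suffices. It gives $x_1=y$ and $x_{1'}=x$ with $yx-q^{-2}xy=q^{-1}$. So $I_\tau=I$, $\theta=-1$ and $\cS^\partial=\cU^0U^+$. The operators $\xi_1$ and $\xi_{1'}$ play the roles of the operators $\varphi$ and $\phi$ of \cite{HK1}. Since $\xi_1v_t=0$, Lemma \ref{hw}(2) gives the necessary condition $\alpha_1(t)=\pm q^n$ found there. Proposition 4.1 of \cite{HK1} evaluates the remaining condition of Corollary \ref{nilp}, and the answer depends on $c$.

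At the other extreme let $H'=H$, as for quantum flag manifolds. Then $v_1$ is the only vector $v_t$, and all irreducible calculi are of exceptional type. The two calculi of \cite{HK3} are of this kind.
\end{remark}

\end{document}
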